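\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{A directly finite ring that has a cyclic injective hull\\
but is not self-injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Over any field, we construct a stably finite algebra with no nontrivial
idempotents whose right injective hull is cyclic, although the algebra is
not right self-injective. This solves a problem of Lomp, Yousif and Zhou in
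the negative. Their problem comes from Caldwell's conjecture that a ring is
self-injective if all its cyclic modules have cyclic injective hulls. We
prove this conjecture for all rings of cardinality at most the continuum,
and more generally under a cardinal bound on the ring modulo its radical.
We also show that it fails if only finitely presented modules are tested.
\end{abstract}

\section{Introduction}

Lomp, Yousif and Zhou \cite[Problem 3.3]{LYZ} asked whether a directly
finite ring must be right self-injective when its right injective hull is
cyclic. They noted that they knew of no ring at all that has a cyclic
injective hull and is not self-injective. We show that such rings exist,
and that they can be stably finite and free of nontrivial idempotents.

Rings are associative and have an identity, and modules are unital right
modules. We write \(E(M)\) for the injective hull of a module \(M\), and
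\(J(R)\) for the Jacobson radical of a ring \(R\). The ring \(R\) is
\emph{directly finite} if
\[
 ab=1\quad\Longrightarrow\quad ba=1\qquad(a,b\in R),
\]
and \emph{stably finite} if all the matrix rings \(M_d(R)\) are directly
finite. A module has \emph{finite Goldie dimension} if it contains no
infinite direct sum of nonzero submodules. Regular means von Neumann
regular. For basic facts about these notions, see Lam \cite{Lam} and
Goodearl \cite{Goodearl}.

We prove the following theorem.

\begin{theorem}\label{thm:main}
For every field \(k\), there is a stably finite \(k\)-algebra \(R\), whose
only idempotents are \(0\) and \(1\), such that \(E(R_R)\) is cyclic and
\(R\) is not right self-injective.
\end{theorem}

The algebra consists of lower triangular block matrices with a scalar
diagonal. Its injective hull is a full ring of linear transformations
(Lemma~\ref{lem:hull}). A single row of invertible blocks generates this
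hull (Theorem~\ref{thm:cyclic}).

The problem originates in the work of Caldwell \cite{Caldwell}. He called a
ring \emph{hypercyclic} if every cyclic module has a cyclic injective hull.
In his thesis he conjectured that hypercyclic rings are self-injective; see
\cite[p.~53]{CaldwellThesis} and \cite[Section 1]{LYZ}, where the conjecture
is listed as open. Caldwell studied the perfect and the commutative cases,
and Osofsky \cite{Osofsky68} continued the study of noncommutative
hypercyclic rings.

Ibrahim and Yousif \cite{IY} showed that a ring \(R\) with \(E(R_R)\) cyclic
is right self-injective if \(E(R_R)\) is not isomorphic to a proper direct
summand of itself. Their results cover commutative rings, semilocal rings
and rings of finite Goldie dimension. Further cases, including right
quasi-duo rings, are treated in \cite[Section 3]{LYZ}.
Theorem~\ref{thm:main} shows that the finiteness hypothesis cannot be moved
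from the hull to the ring.

So the hull of \(R_R\) alone cannot decide Caldwell's conjecture. Nor can
the hulls of all finitely presented modules (Proposition~\ref{prop:fp}).
Using modules with infinitely many relations, we prove the conjecture for
every ring of cardinality at most \(2^{\aleph_0}\), and for every algebra of
dimension at most \(2^{\aleph_0}\) over an arbitrary field
(Corollary~\ref{cor:caldwell}). No structural hypothesis is needed here.
We do not prove the conjecture for rings of unrestricted size.

That proof uses the branches of a binary tree as an almost disjoint family,
a device from Tarski's work \cite{Tarski}. The use of almost disjoint
families in the study of injective modules is due to Osofsky
\cite{Osofsky64,Osofsky66}.

\section{The example}

\subsection{Lower triangular block matrices}

Fix a field \(k\). For each \(n\in\Z\), let \(V_n\) be a vector space over
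\(k\) of countably infinite dimension. Put
\[
 V=\bigoplus_{n\in\Z}V_n,\qquad
 F_n=\bigoplus_{m\geq n}V_m,\qquad
 Q=\End_k(V).
\]
Linear maps are written on the left of vectors. The subspaces \(F_n\)
decrease as \(n\) increases. Their union is \(V\), and their intersection
is \(0\). Define
\begin{equation}\label{eq:ring}
 N=\{a\in Q: aV_n\subseteq F_{n+1}\text{ for all }n\in\Z\},
 \qquad R=k1+N.
\end{equation}
If \(a\in N\), then \(aF_n\subseteq F_{n+1}\) for all \(n\). Hence the
subspace \(N\) is closed under multiplication, and \(1\notin N\). It follows
that \(R\) is a subalgebra of \(Q\), that \(N\) is an ideal of \(R\), and
that \(R/N\cong k\).

With respect to the spaces \(V_n\), an element of \(R\) has the block form
\[
 \begin{pmatrix}
  \ddots&&&&\\
  \cdots&\lambda&0&0&\\
  \cdots&*&\lambda&0&\\
  \cdots&*&*&\lambda&\\
  &\vdots&\vdots&\vdots&\ddots
 \end{pmatrix},
 \qquad\lambda\in k.
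\]
We call \(\lambda\) its \emph{scalar part}. The matrix has no first row and
no first column. This will be needed in Lemma~\ref{lem:rankone}.

\begin{lemma}\label{lem:finite}
The algebra \(R\) is stably finite, and its only idempotents are \(0\)
and \(1\).
\end{lemma}

\begin{proof}
Let \(A\in M_d(R)\), acting on \(V^d\). Write \(A=A_0+A_1\), where
\(A_0\in M_d(k)\) and \(A_1\in M_d(N)\). We claim that \(A\) is injective
if \(A_0\) is invertible.

Take \(0\neq v\in V^d\), and let \(n\) be the largest integer with
\(v\in F_n^d\). Then \(A_1v\in F_{n+1}^d\). On the other hand,
\(A_0v\notin F_{n+1}^d\), because \(A_0^{-1}\) maps \(F_{n+1}^d\) into
itself. Hence \(Av\neq0\), as claimed.

Now suppose that \(AB=1\) in \(M_d(R)\). Reducing modulo \(N\) shows that
\(A_0\) is invertible, so \(A\) is injective. Since \(A(BA-1)=0\), we get
\(BA=1\).

If \(e\in R\) is idempotent, then one of \(e\) and \(1-e\) has scalar part
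\(1\). That idempotent is injective on \(V\), so it equals \(1\).
\end{proof}

\subsection{The injective hull}

For \(v\in V\) and a linear functional \(\varphi\) on \(V\), let
\(v\otimes\varphi\in Q\) be the map \(u\mapsto\varphi(u)v\). Note that
\[
 q\,(v\otimes\varphi)=(qv)\otimes\varphi\qquad(q\in Q).
\]

\begin{lemma}\label{lem:rankone}
Given \(v_1,\ldots,v_d\in V\), there are a functional \(\varphi\) on \(V\)
and a vector \(w\in V\) such that \(\varphi(w)=1\) and
\(v_i\otimes\varphi\in N\) for every \(i\).
\end{lemma}

\begin{proof}
Choose \(m\) such that all the \(v_i\) lie in \(F_m\), and choose
\(0\neq w\in V_{m-1}\). There is a functional \(\varphi\) that vanishes on
\(F_m\) and satisfies \(\varphi(w)=1\). If \(n\geq m\), then
\(v_i\otimes\varphi\) vanishes on \(V_n\). If \(n<m\), it maps \(V_n\) into
\(F_m\subseteq F_{n+1}\). So it belongs to \(N\).
\end{proof}

We regard \(Q\) as a right \(R\)-module by composition. The second half of
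the next proof is the standard argument that the dual of a flat module is
injective, written out for the case at hand.

\begin{lemma}\label{lem:hull}
The module \(Q_R\) is an injective hull of \(R_R\).
\end{lemma}

\begin{proof}
\emph{The extension is essential.}
Let \(0\neq q\in Q\), and choose \(v\in V\) with \(qv\neq0\). Apply
Lemma~\ref{lem:rankone} to the two vectors \(v\) and \(qv\). Then
\(r=v\otimes\varphi\) lies in \(R\), and \(qr=(qv)\otimes\varphi\) is a
nonzero element of \(R\).

\emph{The module \(Q_R\) is injective.}
We use Baer's criterion. Let \(I\) be a right ideal of \(R\), and let
\(f\colon I\to Q\) be \(R\)-linear. We first show that
\begin{equation}\label{eq:welldefined}
 \sum_{i=1}^d a_iv_i=0
 \quad\Longrightarrow\quad
 \sum_{i=1}^d f(a_i)v_i=0
 \qquad(a_i\in I,\ v_i\in V).
\end{equation}
Choose \(\varphi\) and \(w\) for \(v_1,\ldots,v_d\) as in
Lemma~\ref{lem:rankone}, and put \(b_i=v_i\otimes\varphi\in R\). If
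\(\sum a_iv_i=0\), then
\[
 \sum a_ib_i=\Bigl(\sum a_iv_i\Bigr)\otimes\varphi=0.
\]
Since \(f\) is \(R\)-linear, \(\sum f(a_i)b_i=0\). Evaluating this map at
\(w\) gives \(\sum f(a_i)v_i=0\).

By \eqref{eq:welldefined}, the rule
\(\sum a_iv_i\mapsto\sum f(a_i)v_i\) defines a linear map from the subspace
\(IV\) to \(V\). Extend it to a linear map \(q\in Q\). Then \(qav=f(a)v\)
for all \(a\in I\) and \(v\in V\). Thus \(f(a)=qa\) for all \(a\in I\), as
Baer's criterion requires.
\end{proof}

\subsection{Why the hull is cyclic}

The spaces \(V_n\) and \(V\) have the same dimension. For each \(n\in\Z\),
choose an isomorphism
\[
 x_n\colon V_n\longrightarrow V.
\]
Let \(x\in Q\) be the map whose restriction to \(V_n\) is \(x_n\).

\begin{theorem}\label{thm:cyclic}
We have \(Q=xR\). Thus \(E(R_R)\) is cyclic, but \(R\) is not right
self-injective.
\end{theorem}

\begin{proof}
Let \(q\in Q\). Define a linear map \(r\colon V\to V\) by
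\begin{equation}\label{eq:lift}
 rv=x_{n+1}^{-1}(qv)\qquad(v\in V_n,\ n\in\Z).
\end{equation}
Then \(rV_n\subseteq V_{n+1}\) for all \(n\), so \(r\in N\). For
\(v\in V_n\), we have
\[
 xrv=x_{n+1}x_{n+1}^{-1}(qv)=qv.
\]
Hence \(q=xr\). This proves that \(Q=xR\), and \(E(R_R)\) is cyclic by
Lemma~\ref{lem:hull}.

The ring \(Q\) has nontrivial idempotents, so \(R\neq Q\) by
Lemma~\ref{lem:finite}. Therefore \(R_R\) has a proper essential extension
and is not injective.
\end{proof}

Together with Lemma~\ref{lem:finite}, this proves Theorem~\ref{thm:main}.

\paragraph{The calculation in block form.}
Write \(q_n\colon V_n\to V\) for the restriction of \(q\). Then \(q\) and
\(x\) are rows of blocks, and \(r\) has nonzero blocks only just below the
diagonal. Columns \(0,1,2\) of the equation \(xr=q\) read
\[
 \begin{pmatrix}x_0&x_1&x_2&x_3\end{pmatrix}
 \begin{pmatrix}
  0&0&0\\
  x_1^{-1}q_0&0&0\\
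  0&x_2^{-1}q_1&0\\
  0&0&x_3^{-1}q_2
 \end{pmatrix}
 =\begin{pmatrix}q_0&q_1&q_2\end{pmatrix}.
\]
For \(q=1\), we obtain \(r\in R\) with \(xr=1\). Here \(rx\neq1\), because
\(x\) is not injective. This is compatible with the direct finiteness of
\(R\), since \(x\) lies outside \(R\).

\section{Further results}

\subsection{Which regular rings occur}

The construction works for every regular right self-injective algebra for
which such an example is possible. We use two structure results. A regular
right self-injective ring is a product \(Q_1\times Q_2\), where \(Q_1\) is
directly finite and \(Q_2\) is purely infinite
\cite[Proposition 10.21]{Goodearl}. As a module over itself, \(Q_2\) is
isomorphic to the injective hull of a direct sum of \(\aleph_0\) copies of
\(Q_2\) \cite[Theorem 10.16]{Goodearl}.

\begin{proposition}\label{prop:regular}
Let \(Q\) be a regular right self-injective algebra over a field \(k\). The
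following conditions are equivalent.
\begin{enumerate}
\item There is a proper subalgebra \(R\) of \(Q\) such that \(Q_R\) is
cyclic.
\item There is a proper directly finite subalgebra \(R\) of \(Q\) such that
\(Q_R\) is cyclic and is an injective hull of \(R_R\).
\item The algebra \(Q\) is not directly finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (2) implies (1). Suppose that \(Q=xR\) and that \(Q\) is directly
finite. Then \(x\) has a right inverse, so it is a unit, and
\(R=x^{-1}Q=Q\). Thus (1) implies (3).

Assume (3), and write \(Q=Q_1\times Q_2\) as above. Then \(Q_2\neq0\). If
\(R_2\) satisfies (2) for \(Q_2\), then \(Q_1\times R_2\) satisfies (2) for
\(Q\). So we may assume that \(Q=Q_2\).

There is then an essential right ideal \(V=\bigoplus_{n\in\Z}V_n\) of \(Q\),
together with isomorphisms of right \(Q\)-modules \(x_n\colon V_n\to Q\).
Put \(F_n=\bigoplus_{m\geq n}V_m\), and define \(N\) and \(R\) by
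\eqref{eq:ring}. Since \(Q\) is right self-injective, every \(Q\)-linear map
from a right ideal to \(Q\) is left multiplication by an element of \(Q\).
Since \(Q\) is regular and \(V\) is essential, \(qV=0\) implies \(q=0\).

As in Lemma~\ref{lem:finite}, an element of \(R\) with nonzero scalar part
acts injectively on \(V\). It therefore acts injectively on \(Q\). It
follows as before that \(R\) is directly finite. In particular,
\(R\neq Q\).

Given \(v_1,\ldots,v_d\in F_m\), choose \(\varphi\in Q\) that annihilates
\(F_m\) and acts as \(x_{m-1}\) on \(V_{m-1}\). Put \(w=x_{m-1}^{-1}(1)\).
Then \(\varphi w=1\), and \(v_i\varphi\in N\) as in
Lemma~\ref{lem:rankone}.

If \(0\neq q\in Q\), then \(qV\) is a nonzero right ideal. So there is
\(v\in V\) with \(0\neq qv\in V\). Choosing \(\varphi\) for \(v\) and \(qv\)
gives \(v\varphi\in R\) and \(0\neq qv\varphi\in R\). Thus \(R_R\) is
essential in \(Q_R\).

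Let \(I\) be a right ideal of \(R\), and let \(f\colon I\to Q\) be
\(R\)-linear. The proof of \eqref{eq:welldefined} applies with
\(b_i=v_i\varphi\), on multiplying by \(w\) at the end. Hence
\(\sum a_iv_i\mapsto\sum f(a_i)v_i\) is a well-defined \(Q\)-linear map on
\(IV\). It is left multiplication by some \(q\in Q\). For \(a\in I\), we
have \((f(a)-qa)V=0\), so \(f(a)=qa\). Thus \(Q_R\) is injective.

Finally, let \(x\in Q\) act as \(x_n\) on each \(V_n\). For any \(q\in Q\),
formula \eqref{eq:lift} defines a \(Q\)-linear map on \(V\), and hence an
element \(r\in N\). We have \((xr-q)V=0\), so \(q=xr\).
\end{proof}

\subsection{Finitely presented modules}

If direct finiteness is not required, a smaller triangular ring gives cyclic
hulls for all finitely presented modules at once.

\begin{proposition}\label{prop:fp}
Let \(Q=\End_k(V)\), where \(V\) is an infinite-dimensional vector space,
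and let
\[
 T=\begin{pmatrix}Q&Q\\0&Q\end{pmatrix}.
\]
Every finitely presented right \(T\)-module has a cyclic injective hull,
but \(T\) is not right self-injective.
\end{proposition}

\begin{proof}
The ring \(Q\) is regular and right self-injective, and
\(Q_Q\cong Q_Q^2\). In particular, every finitely generated right
\(Q\)-module is cyclic.

A right \(T\)-module \(M\) is the same as a homomorphism of right
\(Q\)-modules \(A\to B\). Here \(A=Me_{11}\), \(B=Me_{22}\), and the map is
multiplication by \(e_{12}\). We write \(M=(A\to B)\), and \((C\to C)\)
always carries the identity map. There are natural isomorphisms
\[
 \Hom_T\bigl(M,(C\to0)\bigr)\cong\Hom_Q(A,C),\qquad
 \Hom_T\bigl(M,(C\to C)\bigr)\cong\Hom_Q(B,C).
\]
So \((C\to0)\) and \((C\to C)\) are injective whenever \(C_Q\) is injective.
Also, \((0\to C)\) is essential in \((C\to C)\).

Suppose that \(M\) is finitely presented. Then \(A\) and \(B\) are finitely
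presented over the regular ring \(Q\). They are therefore finitely generated
projective modules, and the image \(D\) of \(A\) is a direct summand of
\(B\). Writing \(A\cong K\oplus D\) and \(B=D\oplus C\), we obtain
\[
 M\cong(K\to0)\oplus(D\to D)\oplus(0\to C).
\]
The modules \(K,D,C\) are finitely generated projective, hence injective.
Thus
\[
 E(M)\cong(K\to0)\oplus(D\to D)\oplus(C\to C).
\]
This is a quotient of \((P\to P)\), where \(P=K\oplus D\oplus C\). As \(P\)
is cyclic, \(E(M)\) is a quotient of the cyclic module
\((Q\to Q)=e_{11}T\).

On the other hand, the direct summand \(e_{22}T=(0\to Q)\) of \(T_T\) has
the proper essential extension \((Q\to Q)\). So \(T_T\) is not injective.
\end{proof}

\subsection{Caldwell's conjecture for rings of bounded size}

In this subsection, \(R\) is any ring with the following property:
\begin{equation}\label{eq:fg}
 \text{every cyclic right \(R\)-module has a finitely generated injective
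 hull.}
\end{equation}
Hypercyclic rings have this property. If \(M'\) is a submodule of \(M\),
then \(E(M)\) is isomorphic to a direct summand of
\(E(M')\oplus E(M/M')\). By induction on the number of generators,
\eqref{eq:fg} implies that every finitely generated module has a finitely
generated injective hull.

Say that a cardinal \(\kappa\) \emph{occurs} if some finitely generated
right \(R\)-module contains a direct sum of \(\kappa\) nonzero submodules.
By passing to the hull, we may take this module to be injective. If a
cardinal occurs, so does every smaller one.

We will use the following standard fact several times. If \((U_i)\) is an
independent family of submodules and each \(U_i\) is essential in a
submodule \(U_i'\), then the family \((U_i')\) is independent, and
\(\bigoplus U_i\) is essential in \(\bigoplus U_i'\).

\begin{lemma}\label{lem:tree}
Assume \eqref{eq:fg}. Let \(\mu\) be an infinite cardinal, and let \(S\) be
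the set of all sequences of zeros and ones whose length is an ordinal less
than \(\mu\). If \(|S|\) occurs, then \(2^\mu\) occurs.
\end{lemma}

\begin{proof}
Choose a finitely generated injective module \(M\) and an independent family
\((U_s)_{s\in S}\) of nonzero submodules of \(M\). Write \(\ell(s)\) for the
length of \(s\). A \emph{branch} is a sequence \(\xi\) of zeros and ones of
length \(\mu\). Its initial segment of length \(\beta\) is denoted by
\(\xi|\beta\).

\emph{Hulls of the levels.}
We choose an increasing chain \((P_\alpha)_{\alpha\leq\mu}\) of submodules
of \(M\) such that
\[
 P_\alpha\text{ is an injective hull of }
 L_\alpha=\bigoplus_{\ell(s)<\alpha}U_s.
\]
Start with \(P_0=0\). The module
\(P_\alpha\oplus\bigoplus_{\ell(s)=\alpha}U_s\) is an essential extension of
\(L_{\alpha+1}\), and we let \(P_{\alpha+1}\) be an injective hull of it in
\(M\). At a limit ordinal \(\alpha\), the union of the earlier \(P_\beta\)
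is an essential extension of \(L_\alpha\). We let \(P_\alpha\) be an
injective hull of this union in \(M\). Put
\[
 P=\bigcup_{\alpha<\mu}P_\alpha.
\]

\emph{Hulls of the branches.}
Fix a branch \(\xi\). The same recursion, carried out at stage \(\alpha\)
inside the injective module \(P_\alpha\), gives an increasing chain
\((B_{\xi,\alpha})_{\alpha\leq\mu}\) such that
\[
 B_{\xi,\alpha}\subseteq P_\alpha,\qquad
 B_{\xi,\alpha}\text{ is an injective hull of }
 \bigoplus_{\beta<\alpha}U_{\xi|\beta}.
\]
Put \(B_\xi=B_{\xi,\mu}\). This is a direct summand of \(M\), so it is
finitely generated. If it were contained in \(P\), it would be contained in
some \(P_\alpha\) with \(\alpha<\mu\). But \(B_\xi\) contains
\(U_{\xi|\alpha}\neq0\), and \(U_{\xi|\alpha}\cap P_\alpha=0\). Therefore
\[
 (B_\xi+P)/P\neq0.
\]

\emph{Independence modulo \(P\).}
Let \(\xi_1,\ldots,\xi_d\) be distinct branches. Suppose that
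\(b_i\in B_{\xi_i}\) and \(b_1+\cdots+b_d\in P\). Choose \(\alpha<\mu\) so
large that this sum lies in \(P_\alpha\) and that the segments
\(\xi_i|\alpha\) are distinct. Inside \(B_{\xi_i}\), choose an injective
hull \(C_i\) of
\[
 \bigoplus_{\alpha\leq\beta<\mu}U_{\xi_i|\beta}.
\]
The sum \(B_{\xi_i,\alpha}+C_i\) is direct, injective and essential in
\(B_{\xi_i}\). Hence
\[
 B_{\xi_i}=B_{\xi_i,\alpha}\oplus C_i.
\]
Write \(b_i=b_i'+c_i\) accordingly. Since \(b_i'\in P_\alpha\), we have
\(c_1+\cdots+c_d\in P_\alpha\).

The modules \(P_\alpha,C_1,\ldots,C_d\) are essential extensions of sums of
the \(U_s\) over pairwise disjoint subsets of \(S\). They are therefore
independent. It follows that every \(c_i\) is zero, so every \(b_i\) lies
in \(P\).

Thus the \(2^\mu\) nonzero modules \((B_\xi+P)/P\) are independent in the
finitely generated module \(M/P\).
\end{proof}

\begin{theorem}\label{thm:goldie}
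Assume \eqref{eq:fg}. Suppose that, for some integer \(n\geq0\), every right
ideal of \(R/J(R)\) can be generated by at most \(2^{\aleph_n}\) elements.
Then every finitely generated right \(R\)-module has finite Goldie
dimension.
\end{theorem}

\begin{proof}
Suppose not, so that \(\aleph_0\) occurs. For \(\mu=\aleph_0\), the set
\(S\) of Lemma~\ref{lem:tree} is countable. For \(\mu=\aleph_{m+1}\), it has
cardinality \(2^{\aleph_m}\). By induction, \(2^{\aleph_m}\) occurs for every
integer \(m\geq0\). In particular, \(\sigma=2^{\aleph_n}\) occurs.

Let \(\mu\) be the least cardinal with \(2^\mu>\sigma\). Then \(\mu\) is
infinite and \(\mu\leq\sigma\). For each \(\alpha<\mu\), there are at most
\(\sigma\) binary sequences of length \(\alpha\), so \(|S|\leq\sigma\). By
Lemma~\ref{lem:tree}, the cardinal \(\kappa=2^\mu>\sigma\) occurs.

Choose a finitely generated injective module \(M\) containing \(\kappa\)
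independent nonzero submodules. Replacing them by injective hulls in \(M\),
we obtain an independent family \((E_i)_{i<\kappa}\) of nonzero injective
submodules. Put \(J=J(R)\). Each \(E_i\) is a direct summand of \(M\), so it
is finitely generated. By Nakayama's lemma, \(E_i/E_iJ\neq0\).

Any sum \(D\) of finitely many of the \(E_i\) is also a direct summand of
\(M\), so \(D\cap MJ=DJ\). Consequently, the natural map
\[
 \bigoplus_{i<\kappa}E_i/E_iJ\longrightarrow M/MJ
\]
is injective. Its image cannot be generated by \(\sigma\) elements, because
\(\kappa>\sigma\).

However, the hypothesis on right ideals implies, by induction on the number
of generators, that every submodule of a finitely generated
\(R/J\)-module can be generated by at most \(\sigma\) elements. This is a
contradiction.
\end{proof}

\begin{corollary}\label{cor:caldwell}
Let \(R\) be a right hypercyclic ring. Suppose that, for some integer
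\(n\geq0\), every right ideal of \(R/J(R)\) can be generated by at most
\(2^{\aleph_n}\) elements. Then \(R\) is right self-injective and
semiperfect.

In particular, Caldwell's conjecture holds for all rings of cardinality at
most \(2^{\aleph_0}\), and for all algebras of dimension at most
\(2^{\aleph_0}\) over any field.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:goldie}, the module \(R_R\) has finite Goldie dimension.
Self-injectivity now follows from \cite{IY}; see also
\cite[Lemma 3.1]{LYZ}. We include the short argument.

Let \(\pi\colon R\to E(R_R)\) be a surjective homomorphism, and choose
\(a\in R\) with \(\pi(a)=1\). Then \(\pi(ar)=r\) for all \(r\in R\). Hence
\(aR\cong R\) and \(aR\cap\ker\pi=0\). So \(R\) contains a copy of
\(R\oplus\ker\pi\). Comparing Goldie dimensions gives \(\ker\pi=0\), and
therefore \(R_R\cong E(R_R)\) is injective.

An injective module of finite Goldie dimension is a finite direct sum of
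indecomposable injective modules, and these have local endomorphism rings.
Applied to \(R_R\), this shows that \(R\) is semiperfect.

For the last assertion, observe that a right ideal is generated by the set
of its elements, and, in an algebra, by any vector space basis of it.
\end{proof}

\end{document}
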